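# Scattering Data for Complexitons and All Other Exponential Type Solutions of the Toda Lattice Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of the bilinear Toda lattice equation are studied under the single assumption that their $\tau$-functions are entire functions of exponential type in time. This class contains all Casorati determinant solutions. Each member is shown to be determined by one Weyl function, which is meromorphic on the Riemann sphere except at the two band edges. Its complex eigenvalues satisfy the sharp bound $\sum_j|\lambda_j^2-4|^{1/2}\le\pi\sigma$, where $\sigma$ is at most the exponential type. The Casorati determinants are exactly the members with a rational Weyl function. Every set of simple eigenvalues for which the sum converges is realized, which gives real solutions with infinitely many complexitons. Meromorphy fails under any weaker growth bound.

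## 1 Introduction

The Toda lattice [1] has many solutions in closed form. Its multi-solitons are Casorati determinants [2,3], and confluent determinants give positons [4]. Ma and Maruno [5] found one set of linear conditions, with an arbitrary constant coefficient matrix, that covers these cases. Non-real eigenvalues of the matrix gave them new real solutions, the complexitons. General solutions of the linear conditions were worked out further in [6], and an operator approach to such families was developed in [7].

These works construct solutions, but they do not say which solutions can arise. Ma and Maruno also asked which inverse scattering data belong to complexitons. Two lines of research come close to these questions.

The first concerns real solutions with a self-adjoint Lax operator. Gesztesy and Renger [8] constructed limits of $N$-soliton solutions with infinitely many real eigenvalues. The two half-line Weyl functions can be combined into one function, which describes reflectionless operators [9] and the Toda flow [10]. The $\tau$-functions of all global solutions in this setting are entire [11].

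The second concerns complex potentials whose eigenfunctions are all meromorphic. Such potentials are algebro-geometric when they are elliptic [12], or when they are rational or simply periodic and suitably bounded [13,14]. Complexitons fall outside both settings. Their Lax operators are not self-adjoint, and they generally involve incommensurable frequencies.

All Casorati determinant solutions have $\tau$-functions of exponential type in $t$. In this paper we show that this growth condition alone forces a discrete spectral picture. No reality, sign, periodicity or lattice boundary condition is assumed. The results are as follows.

* Every solution of exponential type is determined by a Weyl function that is meromorphic on $\widehat{\mathbb C}\setminus\{\pm1\}$ (Theorem 3.1, the main result).
* Its eigenvalues obey a sharp summability bound (Theorem 4.1).
* The conditions of [5] describe exactly the case of a rational Weyl function, and they give all exponential polynomial solutions (Theorem 4.2).
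* Summability is the only restriction on a set of simple eigenvalues (Theorem 5.1), and exponential type is the exact threshold for the main result (Theorem 5.2).

Section 2 recalls the Casoratian formulation and proves the local facts we need. Section 3 constructs the scattering data. Section 4 treats eigenvalues and Casorati determinants, Section 5 constructs examples, and Section 6 contains concluding remarks.

## 2 Casoratian formulation

We consider the Toda lattice equation

$$\dot a_n=a_n(b_{n-1}-b_n),\qquad \dot b_n=a_n-a_{n+1}.\tag{2.1}$$

It is solved by

$$a_n=1+\frac{d^2}{dt^2}\log\tau_n=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2},\qquad b_n=\frac{d}{dt}\log\frac{\tau_n}{\tau_{n+1}}\tag{2.2}$$

whenever

$$\tau_n\ddot\tau_n-\dot\tau_n^2=\tau_{n+1}\tau_{n-1}-\tau_n^2,\qquad n\in\mathbb Z.\tag{2.3}$$

By a *solution* we mean a sequence $\tau=(\tau_n)$ of entire functions, none identically zero, that satisfies (2.3). It is *of exponential type* if $|\tau_n(t)|\le C_ne^{C_n|t|}$ for each $n$.

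The *gauge transformations* $\tau_n\mapsto e^{c_1+c_2n+c_3t+cnt}\tau_n$ preserve (2.3). They fix $a_n$ and replace $b_n$ by $b_n-c$. After a translation of time we may assume $\tau_n(0)\ne0$ for all $n$. The values $a_n(0),b_n(0)$ then determine all derivatives at $t=0$ through (2.1), so they determine $\tau$ up to gauge.

Theorem 2.1 of [5] states the following. If $\Lambda$ is a constant $N\times N$ matrix and the vector $\Phi(n,t)$ satisfies

$$\Phi(n+1)+\Phi(n-1)=\Lambda\Phi(n),\qquad \dot\Phi(n)=\Phi(n-1),\tag{2.4}$$

then $\tau_n=\det(\Phi(n),\dots,\Phi(n+N-1))$ satisfies (2.3). A solution that is gauge equivalent to such a determinant is called *Casoratian*. We allow $N=0$, with $\tau_n=1$.

We use the Lax pair in the form

$$y_{n+1}+b_ny_n+a_ny_{n-1}=\lambda y_n,\qquad \dot y_n=a_ny_{n-1}.\tag{2.5}$$

Write $a=a_0$ and $b=b_0$. Then (2.5) is equivalent to the scalar equation

$$\ddot y_0=(\lambda-b)\dot y_0-ay_0.\tag{2.6}$$

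For two solutions $y,\tilde y$ there is a constant $W(y,\tilde y)$ such that

$$\dot y_0\tilde y_0-y_0\dot{\tilde y}_0=W(y,\tilde y)\,e^{\lambda t}\tau_1/\tau_0.\tag{2.7}$$

For a nonzero solution no $y_n$ vanishes identically, and $P_n=\dot y_n/y_n$, $Q_n=y_{n+1}/y_n$ satisfy

$$P_n+Q_n=\lambda-b_n,\qquad P_nQ_{n-1}=a_n,\qquad \dot P_n=P_nQ_n-a_n.\tag{2.8}$$

**Lemma 2.1.** *Let $\tau$ be a solution.*

(a) *All residues of $a_n$ and of $a_nb_n$ vanish.*

(b) *For every $\lambda$, all solutions of (2.5) are meromorphic on $\mathbb C$. If $y\neq0$, then $f_n=\tau_ny_n$ is again a solution of (2.3).*

*Proof.* Fix $t_0$ and let $\nu_n$ be the order of $\tau_n$ at $t_0$. If $\nu_n\neq0$, then $a_n$ has a double pole, so

$$\nu_{n+1}-2\nu_n+\nu_{n-1}=-2.\tag{2.9}$$

Since $\nu_n\ge0$, this cannot hold on a half-line. Hence $\nu_n=0$ for arbitrarily large positive and negative $n$.

(a) The claim for $a_n$ follows from (2.2). By (2.1),

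$$a_{n+1}b_{n+1}-a_nb_n=-\frac{d}{dt}\Big(a_{n+1}+\frac12b_n^2\Big),$$

so the residue of $a_nb_n$ at $t_0$ is independent of $n$. It is zero because $a_nb_n=\tau_{n-1}(\dot\tau_n\tau_{n+1}-\tau_n\dot\tau_{n+1})/\tau_n^3$ is regular when $\nu_n=0$.

(b) The system (2.5) gives

$$\tau_n\dot f_n=\dot\tau_nf_n+\tau_{n+1}f_{n-1},\qquad \tau_n\dot f_{n-1}=(\dot\tau_n+\lambda\tau_n)f_{n-1}-\tau_{n-1}f_n.$$

When $\nu_n=0$, this system is regular at $t_0$, so $f_n$ and $f_{n-1}$ are holomorphic there. The recurrence in (2.5) makes all other components meromorphic at $t_0$. Since $\mathbb C$ is simply connected, $y$ is single valued.

By (2.8), $1+\frac{d^2}{dt^2}\log f_n=P_nQ_n=f_{n+1}f_{n-1}/f_n^2$. Thus $f$ satisfies (2.3), and its nonzero orders at $t_0$ satisfy (2.9). Any maximal run of indices with negative order is finite, and its two neighbours have nonnegative order. This contradicts the concavity expressed by (2.9). Hence every $f_n$ is entire. ∎

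We also need the classical Darboux transformation [16].

**Lemma 2.2.** *Let $y\ne0$ solve (2.5) at $\lambda_0$, with associated $f,P_n,Q_n$. If $w$ solves (2.5) at $\lambda$, then $\tilde w_n=w_{n+1}-Q_nw_n$ solves the Lax pair of $f$ at $\lambda$. Moreover,*

$$\begin{pmatrix}\tilde w_0\\ \dot{\tilde w}_0\end{pmatrix}=\begin{pmatrix}\lambda-\lambda_0+P_0&-1\\ P_0Q_0&-Q_0\end{pmatrix}\begin{pmatrix}w_0\\ \dot w_0\end{pmatrix}.$$

*The matrix has determinant $-Q_0(\lambda-\lambda_0)$, and its kernel at $\lambda=\lambda_0$ is spanned by $y$.*

*Proof.* The coefficients (2.2) of $f$ are $P_nQ_n$ and $\lambda_0-Q_n-P_{n+1}$. We have $(\lambda-\lambda_0)w_n=\tilde w_n-P_n\tilde w_{n-1}$ and $\dot Q_n=a_{n+1}-P_nQ_n$. The claims follow by substitution. ∎

## 3 Scattering data

In this section $\tau$ is a solution of exponential type. We write

$$\lambda=z+z^{-1},\qquad \kappa=z-z^{-1}.$$

The constant solution $\tau_n=1$ has the eigenfunctions $z^{-n}e^{zt}$. Our aim is to construct their analogues for $\tau$.

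Let $m(r,g)=\frac1{2\pi}\int_0^{2\pi}\log^+|g(re^{i\theta})|\,d\theta$. We call a meromorphic function $g$ *small* if $m(r,g)=o(r)$. Sums and products of small functions are small, and $e^{ct}$ is small only for $c=0$. If $g$ has finite order, then $\dot g/g$ is small by the lemma on the logarithmic derivative [17]. In particular, $a_n$ and $b_n$ are small. We will use the following criterion.

> **(S)** A quotient $g=F/G$ of entire functions of exponential type is small if, for every $\varepsilon>0$, the set $\{|t|<R:\log|g(t)|>\varepsilon R\}$ has area $o(R^2)$.

To see this, consider the subharmonic functions $R^{-1}\log|G(Rt)|$ and $R^{-1}\log\max(|F(Rt)|,|G(Rt)|)$. They are locally uniformly bounded above and do not tend to $-\infty$, so they are precompact in $L^1_{\rm loc}$ [18, Theorem 4.1.9]. Their difference tends to zero in measure, so their subsequential limits agree. Circular means of subharmonic functions are monotone in the radius, and hence converge along these subsequences. This gives $m(R,g)/R\to0$.

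### 3.1 Relaxation away from the zeros

Let $Z$ be the set of zeros of $\tau_0\tau_1$, counted with multiplicity, and put $d(t)=\operatorname{dist}(t,Z)$. By Jensen's formula, $Z$ has at most $C_0r$ points in $|t|\le r$ for $r\geq1$. For $A\ge1$, call $t$ *$A$-regular* if the closed disc $D(t,s)$ contains at most $As$ points of $Z$ for every $s>0$. At such a point,

$$d(t)\ge1/A,\qquad \sum_{\zeta\in Z,\ |\zeta-t|\ge s}|\zeta-t|^{-2}\le 2A/s.\tag{3.1}$$

**Lemma 3.1.** *There is a constant $c$ such that, for every $A$ and every $A$-regular point $t$,*

$$|a(t)-1|+|b(t)-c|\le C_A\,d(t)^{-1/5}.$$

*Proof.* Put $\epsilon_\zeta=1$ for zeros of $\tau_0$ and $\epsilon_\zeta=-1$ for zeros of $\tau_1$. Hadamard's factorization gives

$$a-1=-\sum_{\epsilon_\zeta=1}(t-\zeta)^{-2},\qquad \dot b=-\sum_\zeta\epsilon_\zeta(t-\zeta)^{-2}.$$

The estimate for $a$ follows from (3.1). The estimate for $b$ requires cancellation between the two sets of zeros, which will come from Lemma 2.1(a).

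Let $\zeta_1,\dots,\zeta_N$ be the points of $Z$ in $D(t,4s)$, so that $N\le4As$. By (3.1), there is a constant $\beta$ such that, for $w\in D(t,3s)$,

$$|a(w)-1|\le\sum_j|w-\zeta_j|^{-2}+\frac{8A}s,\qquad |b(w)-\beta|\le\sum_j|w-\zeta_j|^{-1}+24A.$$

For $u\in D(t,s)$ and $r\le2s$, put

$$\nu(u,r)=\frac1{2\pi i}\oint_{|w-u|=r}b\,dw,\qquad H(r)=\sum_j\big|r-|\zeta_j-u|\big|^{-1}.$$

The argument principle gives $|\nu|\le N$. Lemma 2.1(a) gives

$$\oint b\,dw=\oint(1-a)(b-\beta)\,dw.$$

Since $\oint|w-\zeta_j|^{-2}|dw|\le2\pi/\big|r-|\zeta_j-u|\big|$, we obtain $|\nu|\le C(H+A)^2$. Combining the two bounds yields

$$|\nu(u,r)|\le C\sqrt N\Big(A+\sum_j\min\Big\{\sqrt N,\ \big|r-|\zeta_j-u|\big|^{-1}\Big\}\Big).$$

Therefore

$$\frac1s\int_{s/2}^{2s}|\nu(u,r)|\,dr\le C_A\sqrt s\,\log(2+s).\tag{3.2}$$

Let $U=\log|\tau_0/\tau_1|$, so that $b=2\partial U$. Choose a smooth radial probability density $\varphi$ supported in $\frac12\le|w|\le1$. Put $U_s=U*s^{-2}\varphi(\cdot/s)$ and $F_s=U_{2s}-U_s$. Then

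$$F_s(u)=\sum_\zeta\epsilon_\zeta\,\psi\big((u-\zeta)/s\big),$$

where $\psi$ is a fixed smooth function supported in $D(0,2)$. Hence $|\nabla F_s|\le C_A$ and $|\nabla^2F_s|\le C_A/s$ on $D(t,s)$.

By Jensen's formula, the mean of $U$ on the circle $|w-u|=r$ has derivative $\nu(u,r)/r$ in $r$. Thus (3.2) gives $|F_s|\le C_A\sqrt s\log(2+s)$ on $D(t,s)$. For $s\geq1$, Taylor's formula with step $s^{3/4}$ now gives

$$|\nabla F_s(t)|\le C_As^{-1/4}\log(2+s)\le C_A's^{-1/5}.$$

The last bound also holds for $s<1$, because $\nabla F_s(t)$ is bounded.

We have $U_s=U$ near $t$ when $s\le d(t)/2$. Summing over $s=2^j$ shows that $2\partial U_{2^j}(t)$ converges to a limit $c(t)$, and that $|b(t)-c(t)|\le C_Ad(t)^{-1/5}$. Finally,

$$|\nabla^2U_s(u)|\le C\sum_\zeta\max(s,|u-\zeta|)^{-2}=O(1/s)$$

locally uniformly in $u$. So $c(t)$ does not depend on $t$. ∎

From now on we choose the gauge so that $c=0$, and call $\tau$ *normalized*. Put $\delta(t)=|a(t)-1|+|b(t)|$.

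Let $A\ge2C_0$ and $R\ge1$. A segment in $D(0,10R)$ is *$(A,R)$-regular* if, for every $s>0$, at most $As$ points of $Z\cap D(0,20R)$ lie within distance $s$ of its line. Apply the Hardy–Littlewood maximal inequality to the projection of $Z\cap D(0,20R)$. It shows that, among the lines of a given direction, those violating this condition have offsets in a set of measure $O(R/A)$.

Every point of a regular segment is $A$-regular. For $\ell\le10R$, the part of the segment where $d(t)\le \ell$ has length at most $2A\ell^2$. By Lemma 3.1, the following estimates hold uniformly on regular segments as $R\to\infty$:

$$\delta\le C_A,\qquad \operatorname{length}\{\delta>\varepsilon\}\le L(A,\varepsilon),\qquad \int\delta\,|dt|=o(R).\tag{3.3}$$

Fix an angle $\theta$ and put $e_\pm=e^{-i\theta\pm i\pi/4}$. Fix a large $A$. For each large $k$, choose points $p_k,q_k$ with these properties:

* the coordinates of $q_k$ and of $-p_k$ in the basis $e_+,e_-$ lie in $[2^k,3\cdot2^{k-1}]$;
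* the lines through $p_k$ and $q_k$ in the directions $e_\pm$ are $(A,2^k)$-regular;
* $d(p_k)\ge2^{k/4}$ and $d(q_k)\ge2^{k/4}$.

This is possible because the last condition excludes an area of only $O(2^{3k/2})$.

Using two segments of these lines, traversed in the directions $e_+$ and $e_-$, form the paths

$$\Gamma_k^-:p_{k+1}\to p_k,\qquad \Gamma_k^0:p_k\to q_k,\qquad \Gamma_k^+:q_k\to q_{k+1}.$$

Let $\mathcal R_k$ be the rectangle with opposite corners $p_k,q_k$ and sides parallel to $e_\pm$. It contains $D(0,2^k)$. The maximal inequality also gives the following fact.

> **(R)** For any $A'\ge A$, every point of $\mathcal R_k$ outside a set of area $O(4^k/A')$ can be reached from $p_k$ along two $(A',2^k)$-regular segments, traversed in the directions $e_+$ and $e_-$.

**Lemma 3.2.** *If $\tau$ is normalized, then $(\tau_{n+1}/\tau_n)^{\pm1}$ is small for every $n$. Every solution $f$ obtained in Lemma 2.1(b) is of exponential type.*

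*Proof.* Integrate $b$ along the paths $\Gamma_j^-$, $j<k$, and then along the paths in (R). By (3.3), $\log|\tau_0/\tau_1|=o(2^k)$ at the points reached. Since $A'$ is arbitrary, (S) shows that $(\tau_1/\tau_0)^{\pm1}$ is small.

The same argument at site $n$ gives a constant $c_n$ for which $(e^{c_nt}\tau_{n+1}/\tau_n)^{\pm1}$ is small. As $a_n$ is small, so is $e^{(c_{n-1}-c_n)t}$. Hence all $c_n$ vanish.

The coefficients of (2.6) are uniformly bounded on the paths $\Gamma_j^-$ and on $\partial\mathcal R_k$. Gronwall's inequality gives $|y_0|\le e^{C2^k}$ on $\partial\mathcal R_k$. By the maximum principle, $f_0$ has exponential type. The other sites are treated in the same way. ∎

It follows that a solution of exponential type is normalized if and only if $\tau_1/\tau_0$ is small.

### 3.2 Transfer matrices

For $z\ne0,\pm1$, write $y_0=u+v$ and $\dot y_0=zu+z^{-1}v$. Equation (2.6) becomes

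$$\frac d{dt}\binom uv=\left[\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}+E\right]\binom uv,\qquad E=\frac1\kappa\binom{-1}{1}\big(bz+a-1,\ \ bz^{-1}+a-1\big).\tag{3.4}$$

The largest modulus $\|E\|$ of an entry is at most $C(1+|\kappa|^{-1})\delta$.

Let $\Omega_\theta=\{z\neq0,\pm1:|\arg\kappa-\theta|<\pi/8\}$. There we have $\operatorname{Re}(\kappa e_\pm)\ge\gamma:=|\kappa|/3$. Along a path with arclength $\xi$ and unit tangent $e$, the ratio $\rho=v/u$ satisfies

$$\frac{d\rho}{d\xi}=e\big[-\kappa\rho+E_{21}+(E_{22}-E_{11})\rho-E_{12}\rho^2\big].$$

Suppose that $\operatorname{Re}(\kappa e)\geq\gamma$. For $|\rho|\le1$ we then have

$$\frac{d|\rho|}{d\xi}\le-\gamma|\rho|+4\|E\|.\tag{3.5}$$

Where $\|E\|\le\gamma/8$, the closed unit disc is therefore forward invariant. Any two solutions in that disc approach each other at rate at least $\gamma/2$.

The rational function $\kappa$ maps each component of $\Omega_\theta$ onto the sector. So every point of $\Omega_\theta$ lies in a domain $G\Subset\Omega_\theta$ that also contains a point $z_*$ with $|\kappa(z_*)|$ as large as we wish. By (3.3), we can choose $z_*$ so that $\|E\|\le\gamma/8$ at $z_*$ on all our paths. Put $\eta_k=2^{-k/20}$.

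**Lemma 3.3.** *For large $k$, the transfer matrix of (3.4) along any of $\Gamma_k^-,\Gamma_k^0,\Gamma_k^+$ has the form*

$$h(z)\begin{pmatrix}T(z)&O(\eta_k)\\O(\eta_k)&O(\eta_k)\end{pmatrix},\qquad z\in G.$$

*Here $h$ and $T$ are holomorphic, $h$ has no zeros, and*

$$|T|\le C,\qquad |T(z_*)|\ge1/C,\qquad \log|h|=\operatorname{Re}(z\,\Delta t)+o(2^k),$$

*where $\Delta t$ is the displacement of the path. The estimates are uniform in $k$ and in $z\in G$.*

*Proof.* Choose $\varepsilon$ so that $\delta\le\varepsilon$ implies $\|E\|\le\gamma/8$ throughout $G$. Split $E=E^0+E^1$, where $E^1$ is the restriction of $E$ to $\{\delta>\varepsilon\}$. By (3.3), $\int\|E^1\|\,d\xi\le C$.

Let $(\tilde u,\tilde v)$ solve the system with $E^0$ in place of $E$, with initial value $(1,0)$. Then $\tilde\rho=\tilde v/\tilde u$ stays in the unit disc, and $\tilde u$ never vanishes. Let $h$ be the final value of $\tilde u$. The estimate for $\log|h|$ follows from (3.3) and

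$$\frac{d}{d\xi}\log\tilde u=e(z+E^0_{11}+E^0_{12}\tilde\rho).$$

Use the variables $\alpha=u/\tilde u$ and $\beta=(v-\tilde\rho u)/\tilde u$. Where $E^1=0$, they satisfy

$$\frac{d\alpha}{d\xi}=eE^0_{12}\beta,\qquad \frac{d\beta}{d\xi}=e\big(-\kappa+E^0_{22}-E^0_{11}-2\tilde\rho E^0_{12}\big)\beta.$$

Here $\beta$ decays at rate at least $\gamma/2$, so this system has a bounded forward propagator. The term $E^1$ adds coefficients of bounded integral. By Gronwall's inequality, the full forward propagator is bounded too.

On the first and last stretches of length $\frac12 2^{k/4}$, Lemma 3.1 gives $\|E\|=O(\eta_k)$ and $E^1=0$. The solution with initial value $(0,1)$ is $O(\eta_k)$ after the first stretch, and it remains so. During the last stretch, $\beta$ becomes exponentially small and $\tilde\rho$ becomes $O(\eta_k)$, by (3.5). Since $v/\tilde u=\beta+\tilde\rho\alpha$, the matrix has the stated form, with $|T|\le C$.

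At $z_*$, the true solution with initial value $(1,0)$ also has $|\rho|\le1$, and

$$\frac{d}{d\xi}|\rho-\tilde\rho|\le-\frac\gamma2|\rho-\tilde\rho|+4\|E^1\|.$$

Hence $\int|\rho-\tilde\rho|\,d\xi\le C$. It follows that

$$\log T(z_*)=\int e\big[E^1_{11}+E^1_{12}\rho+E^0_{12}(\rho-\tilde\rho)\big]\,d\xi$$

is bounded. ∎

### 3.3 The Weyl function

A nonzero solution $y$ of (2.5) with $\lambda=z+z^{-1}$ is called a *Jost solution at $z$* if $e^{-zt}y_0$ is small. The choice of the site $0$ does not matter, because $y_{n+1}/y_n=\lambda-b_n-P_n$ and $y_{n-1}/y_n=P_n/a_n$ are small by Lemma 3.2.

**Theorem 3.1.** *Let $\tau$ be a normalized solution of exponential type, with $\tau_n(0)\neq0$ for all $n$.*

(a) *For every $z\in\mathbb C\setminus\{0,\pm1\}$ there is a Jost solution $y(z)$, unique up to a constant factor. Locally it can be chosen holomorphic in $z$.*

(b) *The Weyl function*

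$$M(z)=\dot y_0(z)/y_0(z)\big|_{t=0}$$

*is meromorphic on $\widehat{\mathbb C}\setminus\{\pm1\}$, and $M(z)-z$ is bounded near $0$ and $\infty$.*

(c) *The function $M$ determines $\tau$ up to gauge.*

*Proof.* **Step 1: uniqueness.** If $y,\tilde y$ are Jost solutions at $z$, then (2.7) and Lemma 3.2 show that $W(y,\tilde y)e^{-\kappa t}$ is small. Hence $W(y,\tilde y)=0$.

**Step 2: a zero count.** Choose $\theta$, a domain $G\Subset\Omega_\theta$ as above, and a closed disc $K\subset G$. Let $\chi\ge0$ be smooth, compactly supported in $G$, and equal to $1$ near $K$. For holomorphic $g\not\equiv0$, put

$$I(g)=\sum_{g(z)=0}\chi(z)=\frac1{2\pi}\int\log|g|\,\Delta\chi.$$

Consider a family of holomorphic functions on $G$ with $|g|\le C$ and $|g(z_*)|\ge1/C$. It is compact and does not contain $0$. Its members therefore have at most $N$ zeros $z_i$ in a fixed neighbourhood of $\operatorname{supp}\chi$, and $|g|\ge C_1^{-1}\prod|z-z_i|$ on $\operatorname{supp}\chi$.

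With $\vartheta=1/(N+1)$, the integrals of $|g|^{-\vartheta}$ over $\operatorname{supp}\chi$ are uniformly bounded. Using $\log(1+x)\le x^\vartheta/\vartheta$, we obtain on this family

$$0\le I(g)\le C_2,\qquad |I(g)-I(\tilde g)|\le C_2\sup_G|g-\tilde g|^\vartheta.\tag{3.6}$$

Let $T_k^-,T_k^0,T_k^+$ be the functions of Lemma 3.3. By Lemma 2.1(b), a transfer matrix depends only on the endpoints of its path. The matrix of $\Gamma_{k+1}^0$ is thus the product of those of $\Gamma_k^+$, $\Gamma_k^0$ and $\Gamma_k^-$. Comparing $(1,1)$ entries, we see that $T_{k+1}^0$ has the same zeros as a holomorphic function of the form $T_k^+T_k^0T_k^-+O(\eta_k)$. By (3.6),

$$I(T_{k+1}^0)=I(T_k^0)+I(T_k^+)+I(T_k^-)+O(\eta_k^\vartheta).$$

The left side is bounded and the errors are summable. Consequently,

$$\sum_kI(T_k^-)<\infty.$$

For large $k$, the function $T_k^-$ therefore has no zeros where $\chi=1$. The theorems of Montel and Hurwitz then give

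$$|T_k^-|\ge C_3^{-1}\quad\text{on }K,\qquad k\ge k_0.\tag{3.7}$$

**Step 3: existence.** By (3.7) and Lemma 3.3, for large $k$ and $z\in K$, transport along $\Gamma_k^-$ maps the disc $|\rho|\le1$ into itself. Start with $\rho=0$ at $p_l$, transport it to all $p_k$ with $k<l$, and let $l\to\infty$. Montel's theorem and a diagonal argument give a nonzero solution $y(z)$, holomorphic in the interior of $K$, with $|\rho(p_k)|\le1$ for all large $k$.

For this solution, $u(p_k)=h\,(T_k^-+O(\eta_k))\,u(p_{k+1})$. Taking logarithms and summing gives

$$\log\|(u,v)(p_k)\|=\operatorname{Re}(zp_k)+o(2^k).$$

Now continue along the paths in (R). Since $\operatorname{Re}(ze_\pm)\ge\operatorname{Re}(z^{-1}e_\pm)$, Gronwall's inequality and (3.3) give

$$\log|y_0(t)|\le\operatorname{Re}(zt)+o(2^k)$$

at the points reached. By Lemma 3.2 and (S), $y(z)$ is a Jost solution. The sets $\Omega_\theta$ cover $\mathbb C\setminus\{0,\pm1\}$, so (a) is proved.

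**Step 4: behaviour at $0$ and $\infty$.** Fix one of finitely many $\theta$ whose sectors cover all directions. Join one fixed $p_k$ to $t=0$ by a path that avoids $Z$ and whose tangents lie between $e_-$ and $e_+$.

On this path and on all $\Gamma_j^-$ with $j\ge k$, the matrix $E$ is bounded uniformly for $|\kappa|\ge1$. For large $|\kappa|$, inequality (3.5) therefore gives $\rho=O(1/|\kappa|)$ at $t=0$. Thus

$$M(z)=z-\frac{\kappa\rho}{1+\rho}=z+O(1)\qquad(z\to0,\infty).$$

Together with (a), this proves (b).

**Step 5: reconstruction.** Let $P_n(z)$ be the value at $t=0$ of $\dot y_n(z)/y_n(z)$. Part (b) holds at every site, and (2.8) gives

$$P_n+\frac{a_{n+1}}{P_{n+1}}=\lambda-b_n.$$

Thus $P_n=z+O(1)$ at $\infty$ and $P_n\sim a_nz$ at $0$. Iterating the relation gives the expansions

$$M=\lambda-b_0-\cfrac{a_1}{\lambda-b_1-\cfrac{a_2}{\lambda-\cdots}}\quad(z\to\infty),\qquad M=\cfrac{a_0}{\lambda-b_{-1}-\cfrac{a_{-1}}{\lambda-\cdots}}\quad(z\to0),\tag{3.8}$$

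which hold as identities of Laurent series in $1/\lambda$. No $a_n(0)$ vanishes, so these expansions determine all $a_n(0)$ and $b_n(0)$. This proves (c). ∎

**Remark.** The continued fractions in (3.8) are the two half-line Weyl functions of the Lax operator. The theorem says that they converge as Laurent series and are analytic continuations of each other. For self-adjoint operators this is the reflectionless property, and $M$ corresponds to the function used in [9]. Here the property is a consequence of growth alone.

## 4 Eigenvalues and Casorati determinants

Let $\tau$ be normalized and of exponential type. We call $\lambda=z+z^{-1}\neq\pm2$ an *eigenvalue* if the Jost solutions at $z$ and $1/z$ are proportional, that is, if $M(z)=M(1/z)$. Its *multiplicity* is the order of the zero of $W(y(z),y(1/z))$, for local holomorphic choices of Jost solutions. These notions do not depend on the choice of initial time. By Theorem 3.1, the eigenvalues are bounded and can accumulate only at $\pm2$.

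Put

$$\sigma(\tau)=\limsup_{r\to\infty}\frac1{2\pi r}\int_0^{2\pi}\log|\tau_0(re^{i\theta})|\,d\theta.$$

This number is nonnegative by Jensen's formula, and it is at most the exponential type of $\tau_0$.

**Theorem 4.1.** *The eigenvalues, repeated according to multiplicity, satisfy*

$$\sum_j|\lambda_j^2-4|^{1/2}\le\pi\,\sigma(\tau).\tag{4.1}$$

*Proof.* Let $\lambda_0=z_0+z_0^{-1}$ be an eigenvalue, and put $y=y(z_0)$ and $f_n=\tau_ny_n$. By Lemmas 2.1 and 3.2, $f$ is a solution of exponential type. It is normalized because $f_1/f_0=Q_0\tau_1/\tau_0$ is small.

Both $e^{-z_0t}y_0$ and $e^{-t/z_0}y_0$ are small. With $\kappa_0=z_0-z_0^{-1}$, we have

$$\min\{\operatorname{Re}(z_0t),\operatorname{Re}(t/z_0)\}=\tfrac12\operatorname{Re}(\lambda_0t)-\tfrac12|\operatorname{Re}(\kappa_0t)|.$$

The mean of the right side on $|t|=r$ is $-|\kappa_0|r/\pi$. Hence

$$0\le\sigma(f)\le\sigma(\tau)-|\kappa_0|/\pi.$$

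For $\lambda\neq\lambda_0$, the map of Lemma 2.2 takes Jost solutions of $\tau$ to Jost solutions of $f$, since $Q_0$ is small. It multiplies $W$ by $-(\lambda-\lambda_0)$.

The image of $y(z)$ vanishes at $z=z_0^{\pm1}$. It vanishes there only to first order, because the determinant of the map has a simple zero. Dividing out these two zeros shows that the multiplicity of $\lambda_0$ drops by exactly one, while all other multiplicities are unchanged.

We can therefore remove any finite collection of eigenvalues, one at a time. Since $\kappa_j^2=\lambda_j^2-4$, this proves (4.1). ∎

The left side of (4.1) is the sum in the Lieb–Thirring inequality for self-adjoint Jacobi matrices [15]. In (4.1) the eigenvalues may be complex and multiple.

We now locate the solutions of [5] within our class. An *exponential polynomial* is a finite sum $\sum p_j(t)e^{\omega_jt}$ with polynomials $p_j$ and complex $\omega_j$.

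**Theorem 4.2.** *For a normalized solution of exponential type, the following are equivalent:*

(a) *$\tau$ is Casoratian;*

(b) *every $\tau_n$ is an exponential polynomial;*

(c) *$M$ is rational.*

*In this case one can take $N=\deg M-1$ in (2.4), in such a way that the eigenvalues of $\tau$ are the eigenvalues of $\Lambda$ other than $\pm2$.*

*Proof.* **(a) implies (b).** By (2.4), the pair $(\Phi(n),\Phi(n-1))$ satisfies a linear differential system with constant coefficients.

**(b) implies (c).** We use the diagonal Green function and its classical third order equation. Allow the time to vary and put

$$g=\frac1{P_0(z)-P_0(1/z)}.$$

By (2.7),

$$\tau_0\tau_1g=\frac{e^{-\lambda t}f_0(z)f_0(1/z)}{W(y(z),y(1/z))}.$$

This is entire in $t$ and holomorphic in $\lambda$ for large $|\lambda|$. By (3.8), $g=\sum_{k\ge1}g_k\lambda^{-k}$, where $g_1=1$ and each $g_k$ is a universal polynomial in the $a_n,b_n$. Hence $F_k=\tau_0\tau_1g_k$ is entire. This conclusion does not need normalization, since a change of gauge only translates $\lambda$.

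Let $\omega_1,\dots,\omega_r$ be a basis of the group generated by the frequencies of $\tau_0$ and $\tau_1$. Put $x_i=e^{\omega_it}$ and

$$\mathcal A=\mathbb C[t,x_1^{\pm1},\dots,x_r^{\pm1}].$$

By (2.3), every $\tau_n$ lies in the fraction field of $\mathcal A$. Separating its frequencies into cosets of the group shows that it lies in $\mathcal A$.

Each substitution $x_i\mapsto s_ix_i$, with $s_i\ne0$, commutes with $d/dt$. It therefore produces another solution of exponential type. So the rational function $F_k$ has no pole along any curve $t\mapsto(t,s_1e^{\omega_1t},\dots,s_re^{\omega_rt})$. These curves cover $\mathbb C\times(\mathbb C^*)^r$. A non-unit denominator of $F_k$, in lowest terms, would vanish at a point where the numerator does not. Thus $F_k\in\mathcal A$.

Differentiation does not raise the degree in $t$, in $x_i$ or in $x_i^{-1}$. By (2.2), all these degrees are at most zero for $a_n$ and $b_n$, and hence for $g_k$. So all $F_k$ lie in one finite dimensional space $\mathcal V\subset\mathcal A$.

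With $V=\frac14(\lambda-b)^2+\frac12\dot b-a$, equation (2.6) gives

$$\dddot g=4V\dot g+2\dot Vg,\qquad 2g\ddot g-\dot g^2-4Vg^2=-1.\tag{4.2}$$

On $\mathcal V/(\tau_0\tau_1)$, the first equation is a homogeneous linear system with coefficients in $\mathbb C[\lambda]$. It has a nonzero Laurent series solution, so it also has a nonzero solution $\hat g$ that is polynomial in $\lambda$.

The leading coefficient of any Laurent series solution in $1/\lambda$ is constant in $t$. Successive subtraction of multiples of $g$ therefore gives $\hat g=s(\lambda)g$ for a scalar Laurent series $s$. The second equation in (4.2) shows that $s^2$ is a polynomial. Hence

$$M=\tfrac12\big(\dot g/g+1/g+\lambda-b\big)\big|_{t=0}$$

is algebraic in $z$. By Theorem 3.1 it is single valued, so it is rational.

**(c) implies (a).** This is the usual dressing argument. Work at $t=0$. Let $B$ be the reduced denominator of $M$, and put $N=\deg B=\deg M-1$. We have $B(0)\ne0$, since $M(0)=0$. Define

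$$y_0=z^{-N}B(z)/B(0),\qquad y_{-1}=My_0/a_0,$$

and extend by the recurrence in (2.5). Every $y_n$ is a Laurent polynomial in $z$. Moreover, $Q_n\sim1/z$ at $0$ and $Q_n\sim a_{n+1}/z$ at $\infty$. It follows that

$$y_n=\sum_{i=0}^Nk_i(n)z^{-n-i},\qquad k_N(n)=1,\quad k_0(n)\ne0.$$

Let $\mathsf T$ be the forward shift, and put

$$\mathsf K=\sum_ik_i(n)\mathsf T^i,\qquad \mathsf L=\mathsf T+b_n+a_n\mathsf T^{-1},\qquad \mathsf S=\mathsf T+\mathsf T^{-1}.$$

The identity $\mathsf{LK}=\mathsf{KS}$ holds on every sequence $z^{-n}$, and hence holds as an operator identity. So the $N$-dimensional kernel of $\mathsf K$ is invariant under $\mathsf S$. A basis of this kernel forms a vector $\Phi(n)$ with $\mathsf S\Phi=\Lambda\Phi$.

The sequence $\Phi(n)$ grows at most exponentially, so $\Phi(n,t)=\sum_{j\ge0}t^j\Phi(n-j)/j!$ converges and satisfies (2.4). Let $\hat\tau_n$ be its Casorati determinant. Then $\hat\tau_n(0)\neq0$. Applying $\mathsf S$ to the columns one at a time gives

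$$(\operatorname{tr}\Lambda)\hat\tau_n=\dot{\hat\tau}_n+\det\big(\Phi(n),\dots,\Phi(n+N-2),\Phi(n+N)\big).$$

By Cramer's rule, at $t=0$,

$$k_0(n)=(-1)^N\hat\tau_{n+1}/\hat\tau_n,\qquad k_{N-1}(n)=\dot{\hat\tau}_n/\hat\tau_n-\operatorname{tr}\Lambda.$$

The coefficients of $\mathsf T^{-1}$ and $\mathsf T^N$ in $\mathsf{LK}=\mathsf{KS}$ give

$$a_n=k_0(n)/k_0(n-1),\qquad b_n=k_{N-1}(n)-k_{N-1}(n+1).$$

Thus $\tau$ and $\hat\tau$ have the same initial data, and are gauge equivalent. If $N=0$, the operator identity gives $\mathsf L=\mathsf S$ directly.

Finally, $\mathsf Kz^{-n}$ is the initial value of a Jost solution, and it is nonzero because $B$ is the reduced denominator. So $\lambda\ne\pm2$ is an eigenvalue of $\tau$ exactly when $\mathsf K$ annihilates a nonzero combination of $z^n$ and $z^{-n}$. This happens exactly when $\lambda$ is an eigenvalue of $\Lambda$. ∎

Theorem 4.2 answers the question raised in [5]. A complete set of inverse scattering data for a complexiton of any order is its rational Weyl function, and the last part of the proof is the inverse transform.

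## 5 Construction of examples

We use infinite versions of Hirota's formula [2], as was done for real solitons in [8]. Let $\lambda_j=z_j+z_j^{-1}\ne\pm2$ be distinct, and put

$$\kappa_j=z_j-z_j^{-1},\qquad X_j=c_jz_j^{-2n}e^{\kappa_jt},\qquad B_{ij}=\Big(\frac{z_i-z_j}{1-z_iz_j}\Big)^2,\qquad \mu_j(z)=\frac{z_j-z}{z_j(1-zz_j)},$$

with $c_j\neq0$. Summing over finite sets $J$ of indices, define

$$\tau_n=\sum_J\prod_{\substack{i<j\\ i,j\in J}}B_{ij}\prod_{j\in J}X_j,\qquad f_n(z)=z^{-n}e^{zt}\sum_J\prod_{\substack{i<j\\ i,j\in J}}B_{ij}\prod_{j\in J}X_j\,\mu_j(z).\tag{5.1}$$

First suppose that there are finitely many $\lambda_j$. Up to gauge, $\tau_n$ is the Casorati determinant of the functions $z_j^ne^{t/z_j}+\tilde c_jz_j^{-n}e^{z_jt}$, for suitable constants $\tilde c_j$. Adjoining $z^{-n}e^{zt}$ gives $f_n(z)$, up to the same gauge and a factor depending only on $z$. Both statements follow from the Vandermonde formula. By repeated use of Lemma 2.2, $y_n(z)=f_n(z)/\tau_n$ solves (2.5).

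We also have

$$\operatorname*{Res}_{z=1/z_j}y(z)=-c_j\kappa_jz_j^{-2}\,y(z_j),\qquad W(y(z),y(1/z))=\kappa.\tag{5.2}$$

The first identity follows from $B_{ij}\mu_i(1/z_j)=\mu_i(z_j)$ and $\mu_j(z_j)=0$. It shows that the rational function $W$ has no poles at $z_j^{\pm1}$. This function is odd under $z\mapsto1/z$. It is asymptotic to $z$ at infinity, since $\mu_j(0)=1$ and $\mu_j(\infty)=z_j^{-2}$. The second identity follows.

Now take infinitely many $\lambda_j$, forming a bounded set that contains none of its accumulation points. Choose the $c_j$ so that

$$|c_j|\prod_{i<j}\max(1,|B_{ij}|)\le\delta_j\le4^{-j}.$$

Then (5.1) converges locally uniformly, with $z$ away from the closure of the poles, and

$$|\tau_n(t)|\le\prod_j\big(1+\delta_j|z_j^{-2n}e^{\kappa_jt}|\big).\tag{5.3}$$

Equations (2.3), (2.5) and (5.2) pass to the limit.

At any time when no $\tau_n$ vanishes, the functions $\dot y_n(z)/y_n(z)$ satisfy (2.8) and equal $z+O(1)$ at $0$ and $\infty$. Hence $\dot y_0(z)/y_0(z)$ has the expansions (3.8).

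**Theorem 5.1.** *Let $\lambda_j$ be finitely or countably many distinct points of $\mathbb C\setminus\{\pm2\}$. They are the eigenvalues, all simple, of a solution of exponential type if and only if*

$$\sum_j|\lambda_j^2-4|^{1/2}<\infty.$$

*The solution can be chosen with equality in (4.1). It can be chosen real if the $\lambda_j$ occur in non-real conjugate pairs.*

*Proof.* Necessity is Theorem 4.1. Conversely, assume that the sum is finite and use (5.1). By (5.3),

$$|\tau_n(t)|\le C_n\exp\sum_j\max\{\operatorname{Re}(\kappa_jt),0\}.\tag{5.4}$$

We have $|\tau_0(0)-1|<1$, so $\tau_0\not\equiv0$. If some $\tau_n$ vanished identically while a neighbour did not, then (2.3) would make that neighbour a Gaussian, contrary to (5.4). Thus $\tau$ is a solution of exponential type.

It is also normalized. Indeed, let $c$ be the constant of Lemma 3.1. Lemma 3.2 gives $m(r,\tau_n/\tau_0)=|nc|r/\pi+o(r)$. On the other hand, (5.4) bounds this by $Cr+O(1)$ with $C$ independent of $n$. Hence $c=0$.

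By (3.8) and analytic continuation, $\dot y_0/y_0$ is the Weyl function. So $y(z)$ is a Jost solution wherever it is finite and nonzero. The second identity in (5.2) excludes eigenvalues other than the $\lambda_j$.

It also gives $y(z_j)\ne0$. Otherwise the first identity would make $y(1/z)$ regular at $z_j$, and $W$ would vanish there. Thus $y(1/z)$ has a simple pole at $z_j$. Multiplying it by $z-z_j$ shows that $\lambda_j$ is a simple eigenvalue.

Averaging the logarithm of (5.4) gives $\pi\sigma(\tau)\le\sum_j|\kappa_j|$, so equality holds in (4.1). For conjugate pairs, choose the $z_j$ and the $c_j$ in conjugate pairs. ∎

For example, the numbers $z=e^{(1\pm i)/j^2}$, $j\ge1$, give a real solution of exponential type with infinitely many complexitons. By Theorem 4.2, it is not a finite Casorati determinant.

**Theorem 5.2.** *Let $\omega(r)>0$ tend to infinity as $r\to\infty$. There is a solution with*

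$$\log|\tau_n(t)|\le C_n+|t|\,\omega(|t|)$$

*whose expansions (3.8) have no meromorphic continuation to $\widehat{\mathbb C}\setminus\{\pm1\}$, in any gauge.*

*Proof.* Take $z_j=2+2^{-j}$, $c_j>0$ and $\delta_j=4^{-j}e^{-3r_j}$, where $r_j\uparrow\infty$. Then $\tau_n>0$ on the real axis. Since $|\kappa_j|\le3$, (5.3) gives

$$\log|\tau_n(t)|\le C_n+3|t|\cdot\#\{j:r_j\le|t|\}.$$

This is the required bound if the $r_j$ increase fast enough.

The function $M=\dot y_0/y_0|_{t=0}$ is meromorphic except possibly at $z=1/2$. By (5.2), $M(z_j)=M(1/z_j)$ for all $j$. If $M$ were meromorphic at $1/2$, the identity theorem would give $M(z)\equiv M(1/z)$. This contradicts its behaviour at infinity.

As a function of $\lambda$, it therefore has three singular points, namely $5/2$ and the branch points $\pm2$. A change of gauge only translates these points. ∎

## 6 Concluding remarks

Exponential type in time has been shown to leave no room for radiation or for additional spectral bands. Every such solution is determined by one meromorphic function, with discrete complex eigenvalues that obey a sharp summability condition. Solitons, positons, negatons, complexitons and their interaction solutions make up the rational part of this class.

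The proof combines two facts. The vanishing residues of $a_nb_n$ force the lattice to relax to a constant state away from the zeros of its $\tau$-functions. The absence of monodromy then makes the zero count in Theorem 3.1 almost monotone from one scale to the next, so that it must stabilize.

Two questions remain open. We have characterized the possible simple spectra, but not the essential singularities that $M$ may have at $z=\pm1$. We have also not constructed infinite spectra with prescribed higher multiplicities, although Theorems 3.1 and 4.1 cover multiple eigenvalues.
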